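\documentclass[12pt]{amsart}
\usepackage{mathrsfs,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cO}{\mathscr O}
\newcommand{\cE}{\mathscr E}
\newcommand{\cF}{\mathscr F}
\newcommand{\cG}{\mathscr G}
\newcommand{\cH}{\mathscr H}
\newcommand{\cI}{\mathscr I}
\newcommand{\cJ}{\mathscr J}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\title[Effective very ampleness]
{Effective very ampleness for quasi-log canonical pairs
over bases with nef cotangent sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{effective very ampleness, generation of jets,
quasi-log canonical pairs, semi-log canonical pairs,
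nef cotangent sheaf}

\begin{document}

\begin{abstract}
Let $[X,\omega]$ be a projective quasi-log canonical pair and let
$M-\omega$ satisfy the Angehrn--Siu conditions. We show that
$(f+2)M$ is very ample if a finite \'etale cover of $X$ maps, with
fibers of dimension at most $f$, to a projective scheme with nef
cotangent sheaf. No bound on the singularities of $X$ is needed.
For $f=0$, the divisor $(r+1)M$ generates $r$-jets, and the
coefficient $r+1$ is optimal. The results apply to semi-log
canonical pairs. The main tool is a vanishing theorem on the
formal neighborhood of a fiber product.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Fujita conjectured that, for an ample divisor $L$ on a smooth
projective $n$-fold $X$, the divisor $K_X+mL$ is free when
$m\geq n+1$ and very ample when $m\geq n+2$. Angehrn and Siu
\cite{as} found quadratic bounds for freeness and point separation.
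Their theorems were extended to kawamata log terminal (klt) pairs
by Koll\'ar \cite{kollar}, to log canonical pairs by Fujino
\cite{f-as}, and to quasi-log canonical (qlc) pairs by Liu
\cite{liu}. For smooth varieties, a linear bound for freeness
\cite{han} and then the sharp bound \cite{openai} appeared in 2026.

Much less is known about tangent vectors. Demailly \cite{demailly}
and Siu \cite{siu} proved that $2K_X+mL$ is very ample for some $m$
depending only on $n$. Their proofs use the smoothness of $X$.
On a qlc pair, the dimension of a tangent space is not bounded in
terms of $n$, and the standard argument by Castelnuovo--Mumford
regularity uses about $n$ copies of the canonical class instead of
two. Here we show that the number of copies is governed by the
fibers of a morphism to a base with nef cotangent sheaf.

\begin{thm}[Effective very ampleness]\label{thm1.1}
Let $[X,\omega]$ be a projective qlc pair, with $\omega$ an
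$\R$-Cartier divisor. Let $u\colon X'\to X$ be a finite \'etale
cover and $\pi\colon X'\to V$ a morphism to a projective scheme
such that $\Omega^1_V$ is nef and all fibers of $\pi$ have
dimension at most $f$. Let $M$ be a Cartier divisor for which
$N=M-\omega$ is ample. Suppose that positive numbers $c(k)$
satisfy the following conditions.
\begin{itemize}
\item[$(1)$] $N^k\cdot Z>c(k)^k$ for every subvariety $Z\subset X$
of dimension $k>0$.
\item[$(2)$] $\displaystyle\sum_{k=1}^{\dim X}2^{1/k}\frac{k}{c(k)}\leq 1$.
\end{itemize}
Then $(f+2)M$ is very ample. More generally, $2M+fA+Q$ is very
ample for all nef Cartier divisors $A$ and $Q$ such that $u^*A$ is
$\pi$-ample and $\pi$-generated.
\end{thm}

Conditions (1) and (2) are those under which $M$ separates points
by \cite[Theorem 1.3]{liu}. When $\pi$ is finite, the theorem says
that $2M$ is very ample, whatever the multiplicities and embedding
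dimensions of $X$ are.

\begin{rem}\label{rem1.2}
One can take for $V$ an abelian variety, a curve of positive genus,
a smooth compact quotient of a bounded symmetric domain, or any
product or closed subscheme of these. One can also take a general
complete intersection of large degrees whose codimension is at
least its dimension \cite{bd,xie}. Such a complete intersection is
simply connected if its dimension is at least two, so the theorem
does not depend on the presence of flat bundles.
\end{rem}

The same method treats higher jets. For this, only subvarieties
through the given point matter.

\begin{thm}[Effective generation of jets]\label{thm1.3}
Keep the notation of Theorem \ref{thm1.1}, and fix a closed point
$x\in X$. In place of $(1)$ and $(2)$, assume:
\begin{itemize}
\item[$(1)_x$] $N^k\cdot Z>c(k)^k$ for every subvariety
$Z\subset X$ of dimension $k>0$ containing $x$.
\item[$(2)_x$] $\displaystyle\sum_{k=1}^{\dim X}\frac{k}{c(k)}\leq 1$.
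\end{itemize}
For $r\geq 0$, put $M_r=(r+1)M+rfA+Q$. Then the restriction map
$$
H^0(X,\cO_X(M_r))\to \cO_X(M_r)\otimes\cO_X/\fm_x^{r+1}
$$
is surjective.
\end{thm}

\begin{rem}\label{rem1.4}
For $f=0$, the coefficients $2$ and $r+1$ of $M$ cannot be lowered,
however large the $c(k)$ are (Example \ref{exmp4.1}).

Our results fall short of a Demailly--Siu theorem for all qlc
pairs. If every admissible $\pi$ is constant, they give nothing
beyond the regularity bound of Remark \ref{rem3.4}. We do not know
whether two copies of $\omega$ always suffice, and we make no claim
on Fujita's very ampleness conjecture itself.
\end{rem}

The closest earlier results are those of Pareschi and Popa
\cite{pp}, who obtain very ampleness of small multiples of adjoint
divisors on varieties with finite Albanese map. They multiply
sections of opposite twists by $\operatorname{Pic}^0$, as in
Lefschetz's theorem on abelian varieties. A related device is the
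multiplication of $L^2$ sections on an infinite cover
\cite{kollar-shaf}. We replace the twists by the formal
neighborhood of $X'\times_VX'$ in $X'\times X'$. There we prove a
vanishing theorem for external products of adjoint ideals, and we
restrict the resulting sections to the diagonal. The use of
external products and the diagonal comes from the subadditivity
theorem of Demailly, Ein and Lazarsfeld \cite{del}. The principle
that a positive conormal sheaf leads to vanishing on a neighborhood
goes back to Grauert \cite{grauert}.

Section \ref{sec2} collects the facts on qlc pairs that we use and
proves the formal vanishing theorem. Theorem \ref{thm1.1} is proved
in Section \ref{sec3}. Section \ref{sec4} contains the proof of
Theorem \ref{thm1.3} and the example on optimality.

All schemes are separated and of finite type over $\C$. Varieties
are reduced and irreducible, and covers are surjective. We write
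snc for simple normal crossing and $\cJ$ for multiplier ideals.
Our reference for quasi-log schemes is \cite[Chapter 6]{f-book}.

\section{Formal vanishing}\label{sec2}

\begin{defn}[{\cite{ambro}, \cite[Chapter 6]{f-book}}]\label{def2.1}
A qlc pair $[X,\omega]$ is given by a proper morphism
$h\colon(Y,B_Y)\to X$ from a globally embedded snc pair, where the
coefficients of $B_Y$ are at most one, such that
$$
K_Y+B_Y\sim_\R h^*\omega
\quad\text{and}\quad
\cO_X\xrightarrow{\ \sim\ }h_*\cO_Y(\lceil-B_Y^{<1}\rceil).
$$
The images of the strata of $(Y,B_Y)$ are the \emph{qlc strata}.
For a qlc stratum $W$, we denote by $\partial W$ the reduced union
of the qlc strata properly contained in $W$.
\end{defn}

The irreducible components of $X$ are qlc strata, and the
intersection of two qlc strata is a union of qlc strata. Every
reduced union of qlc strata is again qlc, and in particular
seminormal. See \cite[Section 4]{ambro} and \cite[Chapter 6]{f-book}.
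We also use the following three results.

\begin{thm}[{Subadjunction, \cite[Theorem 1.1]{f-sub}}]\label{thm2.2}
Let $W$ be a qlc stratum of a projective qlc pair $[X,\omega]$, let
$\nu\colon W^\nu\to W$ be its normalization, and let $H$ be an
ample $\R$-divisor on $W^\nu$. There is an effective $\R$-divisor
$\Delta$ on $W^\nu$ such that
$K_{W^\nu}+\Delta\sim_\R\nu^*(\omega|_W)+H$ and
$\nu_*\cJ(W^\nu,\Delta)$ is the ideal sheaf of $\partial W$ in $W$.
\end{thm}

\begin{thm}[{\cite[Theorem 3.2]{ambro}, \cite[Theorem 5.6.2]{f-book}}]
\label{thm2.3}
Let $(Y,B)$ be a projective snc pair, where $B$ has real
coefficients in $[0,1]$. Let $g\colon Y\to P$ be a morphism to a
projective scheme and $G$ a Cartier divisor on $Y$.
\begin{itemize}
\item[$(1)$] If $G-(K_Y+B)$ is $g$-semi-ample, then each associated
point of $R^qg_*\cO_Y(G)$ is the generic point of the image of a
stratum of $(Y,B)$.
\item[$(2)$] If $G-(K_Y+B)\sim_\R g^*H$ with $H$ ample, then
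$R^i\pi_*(g_*\cO_Y(G))=0$ for all $i>0$ and all morphisms
$\pi\colon P\to V$ of projective schemes.
\end{itemize}
\end{thm}

The third result is the Angehrn--Siu construction
\cite[Theorem 6.4]{kollar}. We need it for a pair that is klt only
near $x$. This form follows by iterating
\cite[Proposition 3.4]{liu}, exactly as in the proof of
\cite[Proposition 3.1]{liu}; see also \cite[Proposition 2.7]{f-as}.

\begin{thm}\label{thm2.4}
Let $W$ be a normal projective variety of positive dimension, and
let $\Delta\geq0$ be an $\R$-divisor with $K_W+\Delta$
$\R$-Cartier. Assume that $(W,\Delta)$ is klt near $x$. If an ample
$\R$-divisor $N$ on $W$ satisfies $(1)_x$ and $(2)_x$, then there
is an effective $D\sim_\R cN$, with $0\leq c<1$, such that
$(W,\Delta+D)$ is log canonical near $x$ and has $\{x\}$ as a log
canonical center.
\end{thm}

The next definition describes the sheaves for which we prove
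vanishing.

\begin{defn}\label{def2.5}
A coherent sheaf on a projective scheme $P$ is \emph{basic} if it
is isomorphic to $g_*\cO_Y(G)$, where $g\colon Y\to P$ is a
morphism from a smooth projective variety and $G$ is a Cartier
divisor with
$$
G\sim_\R K_Y+B+g^*H.
$$
Here $B$ has snc support and coefficients in $[0,1)$, and $H$ is an
ample $\R$-Cartier divisor on $P$. A coherent sheaf is
\emph{adjoint} if it has a finite filtration with basic quotients.
\end{defn}

A semi-ample $\R$-divisor may be added on the right-hand side,
since Bertini's theorem lets us absorb it into $B$.

\begin{lem}\label{lem2.6}
Let $\cF$ and $\cF'$ be adjoint sheaves on $P$ and $P'$.
\begin{itemize}
\item[$(1)$] The twist of $\cF$ by a nef line bundle is adjoint.
\item[$(2)$] The pull-back of $\cF$ by a finite \'etale cover is adjoint.
\item[$(3)$] The external product $\cF\boxtimes\cF'$ is adjoint on
$P\times P'$.
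\item[$(4)$] $R^i\pi_*\cF=0$ for $i>0$ and every morphism
$\pi\colon P\to V$ of projective schemes.
\end{itemize}
\end{lem}

\begin{proof}
The operations in (1)--(3) are exact in each variable, so in all
four statements we may assume that the sheaves are basic. For (1),
add the nef class to $H$. For (2), use flat base change: the
pull-back of $Y$ is a disjoint union of smooth varieties, and we
get a direct sum of basic sheaves. For (3), take the product of the
two sets of data and use the K\"unneth formula. Statement (4) is
Theorem \ref{thm2.3}(2).
\end{proof}

A coherent sheaf $\cE$ on a projective scheme is \emph{nef} if
$\cO(1)$ is nef on
$\mathbb P(\cE)=\operatorname{Proj}\operatorname{Sym}\cE$.
Equivalently, after pull-back to any smooth projective curve, every
invertible quotient has nonnegative degree. It follows that
pull-backs, quotients and finite direct sums of nef sheaves are nef.

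\begin{thm}[Formal vanishing]\label{thm2.7}
Let $P$ be a projective scheme and $Z\subset P$ a closed subscheme
with ideal sheaf $\fa$. Assume that $\fa/\fa^2$ is nef on $Z$, and
denote completion along $Z$ by a hat. Then
$$
H^i(\widehat P,\widehat\cF)=0
$$
for every adjoint sheaf $\cF$ on $P$ and every $i>0$.
\end{thm}

\begin{proof}
Completion is exact on coherent sheaves, so we may assume that
$\cF=g_*\cO_Y(G)$ is basic, with notation as in Definition
\ref{def2.5}. The groups $H^i(P,\cF/\fa^k\cF)$ are finite
dimensional. The Mittag-Leffler condition therefore holds, and
\begin{equation}\label{eq2.1}
H^i(\widehat P,\widehat\cF)=\varprojlim_kH^i(P,\cF/\fa^k\cF).
\end{equation}
If $g(Y)\subset Z$ as sets, then $\fa\cO_Y=0$ because $Y$ is
reduced. In that case $\fa\cF=0$, and Lemma \ref{lem2.6}(4) gives
the assertion. From now on, $g(Y)\not\subset Z$.

\smallskip
\emph{Step 1: a filtration of $\cF$.}
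Let $\mu\colon Y'\to Y$ be a log resolution of $B$ and $\fa\cO_Y$,
and write $K_{Y'}+B'=\mu^*(K_Y+B)$. The divisor
$-\lfloor B'\rfloor$ is effective and exceptional. Replacing
$(Y,B,G)$ by $(Y',\{B'\},\mu^*G-\lfloor B'\rfloor)$ thus leaves
$\cF$ unchanged. So we may assume that $\fa\cO_Y=\cO_Y(-E)$ and
that $B+E$ has snc support. For real $c\geq0$, put
$$
G_c=G-\lfloor B+cE\rfloor,\qquad \cF_c=g_*\cO_Y(G_c).
$$
Then $\cF_0=\cF$ and
\begin{equation}\label{eq2.2}
G_c\sim_\R K_Y+\{B+cE\}+g^*H-cE.
\end{equation}
The divisor $G_c$ jumps at a discrete set of values of $c$. Fix
such a value $c>0$, and write $c^-$ for a slightly smaller number.
Then $T=G_{c^-}-G_c$ is a reduced divisor with $T\leq E$, and it
has no component in common with $\{B+cE\}$.

\smallskip
\emph{Step 2: the graded pieces.}
Consider the exact sequence
$$
0\to\cO_Y(G_c)\to\cO_Y(G_{c^-})\to\cO_T(G_c+T)\to0.
$$
The divisor $-E$ is $g$-generated, and the only stratum of
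$(Y,\{B+cE\})$ is $Y$. By \eqref{eq2.2} and Theorem
\ref{thm2.3}(1), the sheaf $R^1g_*\cO_Y(G_c)$ has no nonzero local
section supported on a proper closed subset of $g(Y)$. Since
$g(T)\subset Z$, the connecting map
$g_*\cO_T(G_c+T)\to R^1g_*\cO_Y(G_c)$ is zero. Hence
\begin{equation}\label{eq2.3}
\cF_{c^-}/\cF_c\cong g_*\cO_T(G_c+T).
\end{equation}

\smallskip
\emph{Step 3: vanishing for the graded pieces.}
The morphism $g|_T$ factors through $Z$. Restricting the surjection
$g^*\fa\to\cO_Y(-E)$ to $T$ gives a surjection
$$
(g|_T)^*(\fa/\fa^2)\to\cO_T(-E).
$$
It defines a morphism $T\to\mathbb P(\fa/\fa^2)$ over $Z$, under
which the tautological class $\xi$ pulls back to $-E|_T$. The class
$\xi$ is ample over $Z$, so $\varepsilon\xi+\frac12H$ is ample for
small $\varepsilon>0$. By hypothesis $\xi$ is also nef. Thus
$c\xi+\frac12H$ is ample for every $c>0$, and
$(\frac12g^*H-cE)|_T$ is semi-ample.

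By Bertini's theorem, this divisor is $\R$-linearly equivalent to
an effective $\R$-divisor $\Theta$ such that
$B_T=\{B+cE\}|_T+\Theta$ has coefficients in $[0,1)$ and $(T,B_T)$
is an snc pair. Adjunction and \eqref{eq2.2} give
$$
(G_c+T)|_T\sim_\R K_T+B_T+\tfrac12(g|_T)^*H.
$$
By \eqref{eq2.3} and Theorem \ref{thm2.3}(2), we have
$H^i(P,\cF_{c^-}/\cF_c)=0$ for $i>0$. Induction on the jumps yields
\begin{equation}\label{eq2.4}
H^i(P,\cF/\cF_c)=0\qquad(i>0,\ c\geq0).
\end{equation}

\smallskip
\emph{Step 4: passing to the limit.}
For an integer $k\geq0$ we have $\cF_k=g_*(\fa^k\cO_Y(G))$. Since
$g$ is proper, $\bigoplus_k\cF_k$ is a finitely generated module
over $\bigoplus_k\fa^k$ by \cite[3.3.1 and 3.3.2]{ega}. So there is
an integer $k_0$ with
$\fa^k\cF\subset\cF_k\subset\fa^{k-k_0}\cF$ for all $k\geq k_0$.
The two filtrations are cofinal, and the theorem follows from
\eqref{eq2.1} and \eqref{eq2.4}.
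\end{proof}

\section{Proof of Theorem \ref{thm1.1}}\label{sec3}

Both theorems of the introduction follow from one statement on
global generation.

\begin{prop}\label{prop3.1}
Under the assumptions of Theorem \ref{thm1.3}, let
$\cG_1,\dots,\cG_r$ be adjoint sheaves on $X$, with $r\geq1$. Then
$$
\cE=\cG_1\otimes\dots\otimes\cG_r\otimes\cO_X(M+rfA)
$$
is generated by its global sections at $x$.
\end{prop}

We first show that the ideal sheaves arising from a qlc pair are
adjoint.

\begin{lem}\label{lem3.2}
Let $[X,\omega]$ be a projective qlc pair, $W$ a reduced union of
qlc strata, and $M$ a Cartier divisor with $N=M-\omega$ ample.
Then $\cI_W\otimes\cO_X(M)$ is adjoint.
\end{lem}

\begin{proof}
Choose reduced subschemes
$W=X_0\subset X_1\subset\dots\subset X_l=X$ with
$X_j=X_{j-1}\cup S_j$, where $S_j$ is minimal among the qlc strata
not contained in $X_{j-1}$. Then $X_{j-1}\cap S_j=\partial S_j$ as
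sets. This intersection is also reduced. Indeed, the inclusion
$$
\cO_{X_j}=\cO_{X_{j-1}}\times_{\cO_{X_{j-1}\cap S_j}}\cO_{S_j}
\ \subset\ \cO_{X_{j-1}}\times_{\cO_{\partial S_j}}\cO_{S_j}
$$
is a finite extension of reduced rings, bijective on spectra and
trivial on residue fields. It is an equality because $X_j$ is
seminormal. Hence $\cI_{X_{j-1}}/\cI_{X_j}$ is isomorphic to the
ideal sheaf of $\partial S_j$ in $S_j$.

By Theorem \ref{thm2.2}, this ideal is $\nu_*\cJ(S_j^\nu,\Delta)$,
with $K_{S_j^\nu}+\Delta\sim_\R\nu^*(\omega+\frac12N)$. Take a log
resolution $\mu\colon Y\to S_j^\nu$, write
$K_Y+\Delta_Y=\mu^*(K_{S_j^\nu}+\Delta)$, and let $g\colon Y\to X$
be the induced morphism. For $G=g^*M-\lfloor\Delta_Y\rfloor$ we get
$$
(\cI_{X_{j-1}}/\cI_{X_j})\otimes\cO_X(M)\cong g_*\cO_Y(G),
\qquad G\sim_\R K_Y+\{\Delta_Y\}+\tfrac12g^*N.
$$
So every quotient of the filtration is basic.
\end{proof}

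\begin{lem}\label{lem3.3}
Let $[X,\omega]$ be a projective qlc pair and $M$ a Cartier divisor
such that $N=M-\omega$ is ample and satisfies $(1)_x$ and $(2)_x$.
There are coherent subsheaves $\cF\subset\cF'\subset\cO_X(M)$ such
that:
\begin{itemize}
\item[(i)] $\cF$ is adjoint;
\item[(ii)] $\cF=\cF'$ on $X\setminus\{x\}$;
\item[(iii)] $\cF'=\cO_X(M)$ and $\cF=\fm_x\otimes\cO_X(M)$ near $x$.
\end{itemize}
In particular, $\cO_X(M+Q)$ is generated at $x$ for every nef
Cartier divisor $Q$.
\end{lem}

\begin{proof}
Let $W$ be the minimal qlc stratum containing $x$. If $W=\{x\}$, we
take $\cF'=\cO_X(M)$ and $\cF=\cI_W\otimes\cO_X(M)$, and apply
Lemma \ref{lem3.2}. So assume $\dim W>0$.

Subvarieties of bounded $N$-degree have only finitely many
numerical classes. Hence $(1-\varepsilon)N$ still satisfies $(1)_x$
for some $0<\varepsilon<1$. By Theorem \ref{thm2.2}, choose
$\Delta$ on $W^\nu$ with
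$$
K_{W^\nu}+\Delta\sim_\R\nu^*(\omega+\varepsilon N),
\qquad\nu_*\cJ(W^\nu,\Delta)=\cI_{\partial W}\subset\cO_W.
$$
Since $x\notin\partial W$, the second equality shows that $\nu$ is
an isomorphism near $x$ and that $(W^\nu,\Delta)$ is klt there. We
regard $x$ as a point of $W^\nu$. Theorem \ref{thm2.4} gives an
effective $D\sim_\R c(1-\varepsilon)\nu^*N$, with $c<1$, such that
$(W^\nu,\Delta+D)$ is log canonical near $x$ and has $\{x\}$ as a
log canonical center.

For $0<\theta<1$, the pair $(W^\nu,\Gamma)$ with
$\Gamma=\Delta+(1-\theta)D$ is klt near $x$. Let $\eta>0$ be the
log canonical threshold of $\fm_x$ for this pair. Since $\{x\}$ is
a log canonical center for $\theta=0$, we have $\eta\to0$ as
$\theta\to0$. The multiplier ideals
$$
\cJ_1=\cJ((W^\nu,\Gamma);\fm_x^\eta)\ \subset\
\cJ_0=\cJ(W^\nu,\Gamma)\ \subset\ \cJ(W^\nu,\Delta)
$$
push forward to ideals of $\cO_W$. Away from $x$ we have
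$\cJ_1=\cJ_0$. Near $x$ we have $\cJ_0=\cO_{W^\nu}$ and
$\cJ_1=\fm_x$, because $((W^\nu,\Gamma);\fm_x^\eta)$ is log
canonical there and $x$ is its only non-klt point.

Let $\cF$ and $\cF'$ be the inverse images of
$\nu_*\cJ_1\otimes\cO_W(M)$ and $\nu_*\cJ_0\otimes\cO_W(M)$ under
$\cO_X(M)\to\cO_W(M)$. They satisfy (ii) and (iii). For (i), we use
the exact sequence
$$
0\to\cI_W\otimes\cO_X(M)\to\cF\to\nu_*\cJ_1\otimes\cO_W(M)\to0.
$$
By Lemma \ref{lem3.2}, it suffices to show that the last term is
basic when $\theta$ is small.

Take a log resolution $\mu\colon Y\to W^\nu$ of $\Delta$, $D$ and
$\fm_x$, with induced morphism $g\colon Y\to X$. Write
$\fm_x\cO_Y=\cO_Y(-E)$ and $K_Y+\Gamma_Y=\mu^*(K_{W^\nu}+\Gamma)$.
Fix $a>0$, independent of $\theta$, such that $ag^*N-E$ is
semi-ample. The last term is $g_*\cO_Y(G)$ for
$G=g^*M-\lfloor\Gamma_Y+\eta E\rfloor$, and
$$
G\sim_\R K_Y+\{\Gamma_Y+\eta E\}+\eta(ag^*N-E)+\gamma g^*N,
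$$
where $\gamma=(1-\varepsilon)(1-(1-\theta)c)-\eta a$. For small
$\theta$ we have $\gamma>0$, and (i) follows.

Finally, $H^1(X,\cF\otimes\cO_X(Q))=0$ by Lemma \ref{lem2.6}. So
$\cF'\otimes\cO_X(Q)$ has a global section with nonzero value
at $x$.
\end{proof}

\begin{rem}\label{rem3.4}
Let $n=\dim X$ and let $A$ be ample and free. By Lemma
\ref{lem2.6}, the sheaf $\cF\otimes\cO_X(nA)$ is $0$-regular with
respect to $A$, hence globally generated. Thus $M+nA$ separates
tangent vectors at $x$. This needs no morphism $\pi$. With $A=M$,
it uses $n+1$ copies of $\omega$.
\end{rem}

\begin{proof}[Proof of Proposition \ref{prop3.1}]
Let $u^{-1}(x)=\{x_1,\dots,x_s\}$, and put
$\cH_j=u^*(\cG_j\otimes\cO_X(fA))$.

\smallskip
\emph{Step 1: generation over $V$.}
We claim that
$$
R^i\pi_*(\cH_j\otimes\cO_{X'}(-iu^*A))=0\qquad(i>0).
$$
For $i\leq f$, the sheaf in parentheses is
$u^*(\cG_j\otimes\cO_X((f-i)A))$, and the claim follows from Lemma
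\ref{lem2.6}. For $i>f$, it follows from the bound on the fibers.
By relative Castelnuovo--Mumford regularity
\cite[Example 1.8.24]{laz}, each $\cH_j$ is $\pi$-generated.

Fix a generator of $\cO_X(M)$ at $x$. Then the fiber $\cE(x)$ is
identified with $\cH_1(x_1)\otimes\dots\otimes\cH_r(x_1)$. It is
spanned by vectors
$$
v=t_1(x_1)\otimes\dots\otimes t_r(x_1),
\qquad t_j\in H^0(\pi^{-1}(U),\cH_j),
$$
where $U$ is an affine neighborhood of $\pi(x_1)$. By Nakayama's
lemma, it suffices to find, for each such $v$, a global section of
$\cE$ with value $v$.

\smallskip
\emph{Step 2: extension to a formal neighborhood.}
Put $P=(X')^{r+1}$, with factors numbered from $0$ to $r$, and
$$
Z=X'\times_V\dots\times_VX'\subset P.
$$
This is the inverse image of the small diagonal of $V^{r+1}$, whose
conormal sheaf is $(\Omega^1_V)^{\oplus r}$. The conormal sheaf of
$Z$ is a quotient of the pull-back of that sheaf, so it is nef. Let
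$\widehat P$ be the completion of $P$ along $Z$.

Take $\cF\subset\cF'$ as in Lemma \ref{lem3.3}, and put
$\cH=\cH_1\boxtimes\dots\boxtimes\cH_r$. External products over
$\C$ are exact, so we have an exact sequence on $P$:
$$
0\to u^*\cF\boxtimes\cH\to u^*\cF'\boxtimes\cH
\to\bigoplus_{i=1}^s\C(x_i)\boxtimes\cH\to0.
$$
Its first term is adjoint by Lemma \ref{lem2.6}. By Theorem
\ref{thm2.7}, the map
\begin{equation}\label{eq3.1}
H^0\bigl(\widehat P,(u^*\cF'\boxtimes\cH)^\wedge\bigr)\to
\bigoplus_{i=1}^s
H^0\bigl(\widehat P,(\C(x_i)\boxtimes\cH)^\wedge\bigr)
\end{equation}
is surjective.

The intersection of $Z$ with $\{x_1\}\times(X')^r$ is
$\{x_1\}\times F^r$, where $F$ is the fiber of $\pi$ through $x_1$.
The section $t=t_1\boxtimes\dots\boxtimes t_r$ is defined on the
neighborhood $\pi^{-1}(U)^r$ of $F^r$. It therefore gives an
element of the first summand in \eqref{eq3.1}. Let $\sigma$ be a
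lift of $(t,0,\dots,0)$.

\smallskip
\emph{Step 3: restriction to the diagonal.}
The diagonal $\delta\colon X'\to P$ factors through $Z$. Hence
$\delta^*\sigma$ is a global section of
$u^*\cF'\otimes\cH_1\otimes\dots\otimes\cH_r$ on $X'$. Let $\sigma'$
be its image in $H^0(X',u^*\cE)$.

Since $\cF'=\cO_X(M)$ near $x$, the sheaves $u^*\cF'\boxtimes\cH$
and $\C(x_i)\boxtimes\cH$ have the same fiber at $\delta(x_i)$,
namely $(u^*\cE)(x_i)$. By the choice of $\sigma$, the value of
$\sigma'$ is $v$ at $x_1$ and zero at $x_2,\dots,x_s$. As $u$ is
\'etale, the trace $u_*u^*\cE\to\cE$ adds these values. The trace
of $\sigma'$ is thus a global section of $\cE$ with value $v$
at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
Conditions $(1)_x$ and $(2)_x$ hold at every point $x$. By Lemma
\ref{lem3.3}, both $M$ and $M+fA+Q$ are free. By
\cite[Theorem 1.3]{liu}, conditions (1) and (2) imply that the
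sections of $\cO_X(M)$ separate any two distinct points. Hence
$2M+fA+Q$ is free and separates points.

Fix $x$, and take $\cF$ as in Lemma \ref{lem3.3}. We apply
Proposition \ref{prop3.1} with $r=1$ and
$\cG_1=\cF\otimes\cO_X(Q)$. It shows that
$\cF\otimes\cO_X(M+fA+Q)$ is generated at $x$. This is a subsheaf
of $\fm_x\otimes\cO_X(2M+fA+Q)$, and the two agree near $x$. So
$2M+fA+Q$ separates tangent vectors at every point, and it is very
ample.

Finally, $M$ is free and defines an injective morphism, so it is
ample. Taking $A=M$ and $Q=0$ shows that $(f+2)M$ is very ample.
\end{proof}

\begin{cor}[Effective very ampleness for semi-log canonical pairs]
\label{cor3.5}
Let $(X,\Delta)$ be a projective semi-log canonical pair of
dimension $n$ with $K_X+\Delta$ Cartier, and let $L$ be an ample
Cartier divisor. Let $u$, $\pi$, $f$ and $A$ be as in Theorem
\ref{thm1.1}. Then
$$
2(K_X+\Delta)+mL+fA
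$$
is very ample for every integer $m\geq(n+1)(n+2)$.
\end{cor}

\begin{proof}
By \cite[Theorem 1.1]{f-slc}, $[X,K_X+\Delta]$ is a qlc pair. Put
$b=\frac12(n+1)(n+2)$ and $M=K_X+\Delta+bL$, and let $c(k)=b-1$.
Condition (1) holds because $L^k\cdot Z\geq1$. Condition (2) holds
because $2^{1/k}k\leq k+1$ and $\sum_{k=1}^n(k+1)=b-1$. Now apply
Theorem \ref{thm1.1} with $Q=(m-2b)L$.
\end{proof}

\section{Proof of Theorem \ref{thm1.3}}\label{sec4}

We now use Proposition \ref{prop3.1} with several factors.

\begin{proof}[Proof of Theorem \ref{thm1.3}]
It suffices to show that $\fm_x^j\otimes\cO_X(M_r)$ is generated at
$x$ for $0\leq j\leq r$. For then global sections surject onto each
graded piece of $\cO_X(M_r)\otimes\cO_X/\fm_x^{r+1}$.

By Lemma \ref{lem3.3}, the line bundle $\cO_X(M+fA)$ has a section
that does not vanish at $x$. Since $M_r-M_j=(r-j)(M+fA)$, we only
need to show that $\fm_x^j\otimes\cO_X(M_j)$ is generated at $x$.
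For $j=0$, this is again Lemma \ref{lem3.3}.

Let $j\geq1$, and take $\cF$ as in that lemma. We apply Proposition
\ref{prop3.1} to $\cG_1=\cF\otimes\cO_X(Q)$ and
$\cG_2=\dots=\cG_j=\cF$. It shows that the source of the
multiplication map
$$
\cF^{\otimes j}\otimes\cO_X(M+jfA+Q)\to\fm_x^j\otimes\cO_X(M_j)
$$
is generated at $x$. This map is surjective near $x$, so its target
is also generated at $x$.
\end{proof}

The next example shows that the number of copies of $M$ is optimal
for $f=0$.

\begin{exmp}\label{exmp4.1}
Let $C\to V$ be an isogeny of elliptic curves with kernel
$\{p_1,\dots,p_e\}$, where $e\geq2$. Let $\nu\colon C\to X$ glue
these points to a single seminormal point $x$. The isogeny factors
through a finite morphism $\pi\colon X\to V$.

To give $X$ a qlc structure, take a smooth projective toric surface
$S$ whose boundary is a cycle $D_1+\dots+D_{2e}$. Glue $S$ to
$C\times\mathbb P^1$ by identifying $D_{2i}$ with
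$\{p_i\}\times\mathbb P^1$, so that the torus-fixed points
correspond to $0$ and $\infty$. Call the resulting surface $Y$, and
put
$$
B_Y=C\times\{0,\infty\}+\sum_{i=1}^eD_{2i-1}.
$$
Then $(Y,B_Y)$ is an snc pair. Contracting $S$ to $x$ and
projecting $C\times\mathbb P^1$ to $C$ gives a proper morphism
$h\colon Y\to X$ with $h_*\cO_Y=\cO_X$.

The line bundle $\cO_Y(K_Y+B_Y)$ is trivial on $S$. On
$C\times\mathbb P^1$ it is the pull-back of $\cO_C(\sum p_i)$, and
the gluing along each $D_{2i}$ is by a scalar. It is therefore the
pull-back of a line bundle $\cO_X(\omega)$ with
$\deg\nu^*\omega=e$. In Definition \ref{def2.1}, one may use snc
pairs that are not globally embedded \cite[Section 4]{f-pull}. So
$[X,\omega]$ is a qlc pair.

Let $L$ be a smooth point of $X$, and put $M=\omega+bL$ for an
integer $b\geq1$. Fix $r\geq1$. The divisor $\nu^*(rM)-\sum p_i$
has positive degree on the elliptic curve $C$. Hence the gluing at
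$x$ imposes $e-1$ independent conditions, and
$$
h^0(X,\cO_X(rM))=r(e+b)-(e-1).
$$
On the other hand, $\cO_X/\fm_x^{r+1}$ has length $re+1$. So $rM$
does not generate $r$-jets at $x$ once $e>rb$. In particular, $M$
is not very ample if $e>b$. Here $b=\deg(M-\omega)$ may be as large
as we like.
\end{exmp}

\begin{cor}[Effective generation of jets for semi-log canonical pairs]
\label{cor4.2}
Let $(X,\Delta)$ be a projective semi-log canonical pair of
dimension $n$ with $K_X+\Delta$ Cartier, and let $L$ be an ample
Cartier divisor. Assume that some finite \'etale cover of $X$ is
finite over a projective scheme with nef cotangent sheaf. Then
$(r+1)(K_X+\Delta)+mL$ generates $r$-jets at every point of $X$ for
every integer
$$
m\geq(r+1)\Bigl(\frac{n(n+1)}2+1\Bigr).
$$
\end{cor}

\begin{proof}
As in Corollary \ref{cor3.5}, the pair $[X,K_X+\Delta]$ is qlc. Put
$b=\frac12n(n+1)+1$. Apply Theorem \ref{thm1.3} with
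$M=K_X+\Delta+bL$, $c(k)=b-1$, $f=0$, $A=0$ and $Q=(m-(r+1)b)L$.
\end{proof}

\end{document}
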